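\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Graphs of Twin-Width $t$ are Unions of $t+1$ Comparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the edges of a graph with twin-width at most $t$ can be partitioned into $t+1$ comparability graphs. Its chromatic number is therefore at most $\omega^{t+1}$, where $\omega$ is its clique number. This gives a short proof of the theorem of Bourneuf and Thomass\'e that bounded twin-width graphs are polynomially $\chi$-bounded, and lowers the exponent from $t^{O(t)}$ to $t+1$. The proof uses nothing beyond the definition of twin-width: we color the nodes of the contraction tree greedily, and give each edge the color of the closest common ancestor of its ends.
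\end{abstract}

\section{Introduction}

A clique is the most obvious reason for a graph to need many colors, but it is not the only one. The constructions of Zykov~\cite{Zykov} and Mycielski~\cite{Mycielski} show that the chromatic number $\chi(G)$ can be arbitrarily large while the clique number $\omega(G)$ equals $2$. One is thus led to ask which structural assumptions force $\chi$ to stay close to $\omega$.

\subsection{Polynomially $\chi$-bounded classes}

A hereditary class of graphs is \emph{$\chi$-bounded} if its members satisfy $\chi\leq f(\omega)$ for some function $f$, and \emph{polynomially $\chi$-bounded} if this holds for some polynomial $f$; see~\cite{SS} for a survey. Bria\'nski, Davies and Walczak~\cite{BDW} proved that the second property is strictly stronger than the first. Chudnovsky, Penev, Scott and Trotignon~\cite{CPST} showed that it is preserved by substitution, and Bonamy and Pilipczuk~\cite{BP} established it for graphs of bounded clique-width.

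A classical source of polynomial bounds is provided by \emph{comparability graphs}, the graphs which admit a transitive orientation. They satisfy $\chi=\omega$ by Mirsky's theorem~\cite{Mirsky}, so an edge union of $k$ of them satisfies $\chi\leq\omega^k$. This is the route we take.

\subsection{Twin-width}

Bonnet, Kim, Thomass\'e and Watrigant~\cite{twwI} defined twin-width and showed that it is bounded both on proper minor-closed classes and on classes of bounded clique-width. Together with Geniet~\cite{twwIII}, they proved that bounded twin-width graphs are $\chi$-bounded by an exponential function, and asked for a polynomial one. Pilipczuk and Soko\l{}owski~\cite{PS} obtained a quasi-polynomial bound, and the question was then settled by Bourneuf and Thomass\'e~\cite{BT}:

\begin{theorem}\label{th:BT}
For each $t\in\mathbb{N}$, the graphs of twin-width at most $t$ form a polynomially $\chi$-bounded class.
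\end{theorem}

Their proof, the only earlier one we are aware of, gives a polynomial of degree $t^{O(t)}$. Following~\cite{PS}, it is an induction on the size of an excluded almost mixed minor of the adjacency matrix. It relies on two operations on classes (delayed extensions and right extensions), on the Marcus--Tardos theorem, and on the substitution theorem of~\cite{CPST}. We need none of these tools, and obtain a stronger statement:

\begin{theorem}\label{th:main}
The edges of every graph $G$ of twin-width at most $t$ can be partitioned into $t+1$ comparability graphs. Consequently, $\chi(G)\leq\omega(G)^{t+1}$.
\end{theorem}

\subsection{Overview of the proof}

A contraction sequence defines a binary tree whose nodes are sets of vertices. The vertices which prevent a node $X$ from being a module lie in at most $t$ parts, and each of these parts joins $X$ at a single ancestor. Hence $t+1$ colors suffice to give every node a color which differs from those of these few ancestors (Section~\ref{sec:tree}). An edge then receives the color of the node where its two ends meet. In the graph formed by the edges of one color, all nodes of that color are modules, and this forces the left-to-right orientation to be transitive (Section~\ref{sec:edges}). Mirsky's argument concludes (Section~\ref{sec:main}).

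The first two steps have precedents. Greedy coloring along a reversed contraction sequence was used in~\cite{twwIII} to color the vertices of triangle-free graphs. Sorting edges by the common ancestor of their ends, in order to turn nodes into modules, is an idea we take from Bourneuf and Thomass\'e~\cite[Lemma~2.1]{BT}, who do so according to the parity of the depth in their delayed decomposition tree. Our contribution is the observation that, with $t+1$ colors in place of two parities, this can be done in the contraction tree itself, and that nothing is then left to decompose.

\subsection{Future directions}

The exponent in Theorem~\ref{th:main} cannot be made independent of $t$, as it must already grow with the clique-width~\cite{BP}. We do not know whether it can be made sublinear in $t$. The bound $\omega^k$ is attained by some unions of $k$ comparability graphs~\cite{CCCDKO}, so one would need either fewer graphs in the partition or more information on how they interact.

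The argument is not specific to undirected graphs, and it may be of use for other binary structures. As a first example, we apply it to digraphs in Section~\ref{sec:digraphs}, which answers two questions of Aubian and Coulomb~\cite{AC}.

\section{First step: Coloring the contraction tree}\label{sec:tree}

Let $G$ be a finite simple graph with non-empty vertex set $V$. We write $[s]$ for $\{1,\dots,s\}$. Two disjoint sets of vertices are \emph{homogeneous} if $G$ contains either all possible edges between them or none. A vertex $w$ \emph{splits} a set $X$ if $w\notin X$ and the sets $\{w\}$ and $X$ are not homogeneous. A \emph{module} is a set which no vertex splits.

A \emph{contraction sequence} of $G$ is a sequence $P_1,\dots,P_n$ of partitions of $V$, where $P_1$ is the partition into singletons, $P_n=\{V\}$, and each $P_{i+1}$ arises from $P_i$ by merging two parts. The graph $G$ has \emph{twin-width} at most $t$ if it has a contraction sequence in which, for every $i$, each part of $P_i$ is homogeneous with all but at most $t$ of the other parts of $P_i$~\cite{twwI}. We fix such a graph and such a sequence until the end of Section~\ref{sec:main}.

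The \emph{contraction tree} $T$ is the rooted binary tree whose nodes are the sets occurring as a part of some $P_i$. Its root is $V$, its leaves are the singletons, and the children of an internal node are the two parts which were merged to create it. For distinct vertices $u,v$, we denote by $u\wedge v$ the smallest node containing both of them. Thus $u$ and $v$ lie in different children of $u\wedge v$.

If $X$ is a node and $w\notin X$, we denote by $X\wedge w$ the smallest ancestor of $X$ which contains $w$. Walking from a leaf $\{u\}\subseteq X$ up to the root, we reach $X$ before any node containing $w$. Hence
\begin{equation}\label{eq:meet}
u\wedge w=X\wedge w\qquad\text{for all } u\in X \text{ and } w\notin X.
\end{equation}

The next lemma is the only place where the bound on the twin-width is used.

\begin{lemma}\label{lem:tree}
There is a coloring $c$ of the nodes of $T$ with colors in $[t+1]$ such that $c(X)\neq c(X\wedge w)$ whenever a vertex $w$ splits a node $X$ in $G$.
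\end{lemma}

\begin{proof}
For a node $X$, let $A(X)=\{X\wedge w : w \text{ splits } X\}$. This is a set of strict ancestors of $X$, and we claim that $|A(X)|\leq t$. Pick a vertex $u\in X$ and a partition $P_i$ having $X$ as a part. A vertex $w$ which splits $X$ lies in a part $Y\neq X$ of $P_i$ which is not homogeneous with $X$. Applying~\eqref{eq:meet} to $X$ and then to $Y$, we get
\[
X\wedge w=u\wedge w=Y\wedge u.
\]
So $X\wedge w$ is determined by $Y$, for which there are at most $t$ choices. This proves the claim.

Now color $T$ from the root down, giving each node $X$ a color which does not appear on $A(X)$.
\end{proof}

\section{Second step: Partitioning the edges}\label{sec:edges}

Let $c$ be given by Lemma~\ref{lem:tree}. We assign to each edge $uv$ of $G$ the color $c(u\wedge v)$; see Figure~\ref{fig:C5}. For $k\in[t+1]$, let $G_k$ be the graph on $V$ formed by the edges of color $k$.

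\begin{figure}[ht]
\centering
\begin{tikzpicture}[inner/.style={circle,draw,inner sep=1.5pt},
                    leaf/.style={circle,fill,inner sep=1.6pt}]
\foreach \x/\name in {0/1,1/2,2/3,3/4,4/5}
  \node[leaf,label=below:$v_{\name}$] (l\name) at (\x,0) {};
\node[inner] (x2) at (0.5,0.7) {$2$};
\node[inner] (x3) at (1,1.4) {$3$};
\node[inner] (x4) at (1.5,2.1) {$2$};
\node[inner] (x5) at (2,2.8) {$1$};
\draw (l1)--(x2)--(x3)--(x4)--(x5);
\draw (l2)--(x2) (l3)--(x3) (l4)--(x4) (l5)--(x5);
\begin{scope}[shift={(8,1.2)}]
\node[leaf,label=above:$v_1$] (a1) at (90:1.4) {};
\node[leaf,label=right:$v_2$] (a2) at (18:1.4) {};
\node[leaf,label=right:$v_3$] (a3) at (306:1.4) {};
\node[leaf,label=left:$v_4$] (a4) at (234:1.4) {};
\node[leaf,label=left:$v_5$] (a5) at (162:1.4) {};
\draw (a1) -- node[above right] {$2$} (a2);
\draw (a2) -- node[right] {$3$} (a3);
\draw (a3) -- node[below] {$2$} (a4);
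\draw (a4) -- node[left] {$1$} (a5);
\draw (a5) -- node[above left] {$1$} (a1);
\end{scope}
\end{tikzpicture}
\caption{A colored contraction tree of $C_5$, with $t=2$, and the resulting colors of the edges. The node $\{v_1,v_2\}$ is split by $v_3$ and $v_5$, so it must avoid the colors $3$ and $1$.}
\label{fig:C5}
\end{figure}

\begin{lemma}\label{lem:module}
Every node $X$ of color $k$ is a module of $G_k$.
\end{lemma}

\begin{proof}
Let $w\notin X$. By~\eqref{eq:meet}, all edges of $G$ between $w$ and $X$ have color $c(X\wedge w)$. If this color is not $k$, then $G_k$ contains none of them. If it is $k$, then $G_k$ contains all of them, and $w$ does not split $X$ in $G$ by Lemma~\ref{lem:tree}. In both cases, $w$ does not split $X$ in $G_k$.
\end{proof}

Call the two children of each internal node \emph{left} and \emph{right}, arbitrarily, and let $<$ be the left-to-right order of the leaves, viewed as a linear order on $V$. In other words, $u<v$ when $u$ is in the left child of $u\wedge v$ and $v$ is in the right one.

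\begin{lemma}\label{lem:transitive}
If $u<v<w$ and both $uv$ and $vw$ are edges of $G_k$, then so is $uw$.
\end{lemma}

\begin{proof}
The nodes $X=u\wedge v$ and $Y=v\wedge w$ have color $k$, so they are modules of $G_k$ by Lemma~\ref{lem:module}. They are distinct, because $v$ is in the right child of $X$ and in the left child of $Y$. As both contain $v$, one is strictly contained in the other.

If $X\subsetneq Y$, then $w\notin X$ by minimality of $Y$. In $G_k$, the vertex $w$ is adjacent to $v\in X$, hence also to $u\in X$. If $Y\subsetneq X$, then likewise $u\notin Y$, and $u$ is adjacent in $G_k$ to $v\in Y$, hence also to $w\in Y$.
\end{proof}

\section{Polynomial $\chi$-boundedness}\label{sec:main}

We can now prove Theorem~\ref{th:main}, and with it Theorem~\ref{th:BT}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The graphs $G_1,\dots,G_{t+1}$ partition the edges of $G$. By Lemma~\ref{lem:transitive}, orienting the edges according to $<$ gives a transitive orientation of each of them.

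For $v\in V$ and $k\in[t+1]$, let $h_k(v)$ be the largest number of vertices of an increasing path of $G_k$ ending at $v$. By transitivity, the vertices of such a path form a clique, so $1\leq h_k(v)\leq\omega(G)$. If $uv$ is an edge of color $k$ with $u<v$, then $h_k(u)<h_k(v)$. Therefore
\[
v\mapsto\big(h_1(v),\dots,h_{t+1}(v)\big)
\]
is a proper coloring of $G$ with at most $\omega(G)^{t+1}$ colors.
\end{proof}

\section{Extension to digraphs}\label{sec:digraphs}

We end with a directed version, which is not needed for the results above. In a loopless digraph $D$, two disjoint sets $X,Y$ are \emph{homogeneous} if $D$ contains all or none of the possible arcs from $X$ to $Y$, and all or none of those from $Y$ to $X$. Splitting, modules and twin-width are then defined as in Section~\ref{sec:tree}.

The \emph{dichromatic number} $\vec\chi(D)$ is the least number of acyclic sets partitioning the vertices. The \emph{backedge graph} of a vertex ordering $\prec$ has an edge $uv$ for every arc from $v$ to $u$ with $u\prec v$, and $\vec\omega(D)$ is the least clique number of a backedge graph of $D$. Tang and Zhang~\cite{TZ} and Aubian and Coulomb~\cite{AC} proved that $\vec\chi$ is bounded by a function of $\vec\omega$ on tournaments of bounded twin-width. The latter authors asked whether this holds for all digraphs of bounded twin-width, and whether the function can be a polynomial for tournaments. Both answers are positive.

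\begin{theorem}
The arcs of every digraph $D$ of twin-width at most $t$ can be partitioned into $2t+2$ transitive acyclic digraphs. Consequently, $\vec\chi(D)\leq\vec\omega(D)^{2t+2}$.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:tree} and~\ref{lem:module} apply with arcs in place of edges. They give a partition of the arcs into digraphs $D_1,\dots,D_{t+1}$ such that every node of color $k$ is a module of $D_k$. Divide $D_k$ into its increasing arcs and its decreasing arcs with respect to $<$. Both parts are acyclic. The proof of Lemma~\ref{lem:transitive} shows that the first is transitive, and the same follows for the second by exchanging left and right.

The consequence is an instance of a theorem of Aboulker et al.~\cite{pod}, whose argument we recall. Let $\prec$ be an ordering whose backedge graph $B$ has clique number $\vec\omega(D)$. In each of our $2t+2$ digraphs, the arcs which go backward in $\prec$ still form a transitive acyclic digraph. So $B$ is an edge union of $2t+2$ comparability graphs, and $\chi(B)\leq\vec\omega(D)^{2t+2}$ as in Section~\ref{sec:main}. Every stable set of $B$ is acyclic in $D$, hence $\vec\chi(D)\leq\chi(B)$.
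\end{proof}

\end{document}
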